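\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{\mathit{op}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\Psm}{\mathbf{Psm}}
\newcommand{\Lift}{\mathbf{Lift}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\To}{\Rightarrow}
\newcommand{\pst}[1]{\langle #1 \rangle}
\newcommand{\sq}[1]{\boldsymbol{#1}}

\title{On the Gray-category of pseudomonads, via cotensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

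\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gambino and Lobbia that the pseudomonads in a Gray-category $\K$, with their morphisms, transformations and modifications, form a Gray-category $\Psm(\K)$. We show that pseudomonad morphisms form an ordinary category by reading their axioms in a comma 2-category. The Gray-category structure then follows formally from the action of cotensors on this category. The same tools give a short proof that $\Psm(\K)$ is triequivalent to Marmolejo's Gray-category of liftings.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context and motivation}

Street's formal theory of monads~\cite{Street} rests on the fact that the monads in a 2-category form a 2-category. The construction can therefore be iterated, and its second iterate describes distributive laws. Lack~\cite[Section~6]{Lack} considered the corresponding construction for pseudomonads in a Gray-category $\K$, and expected it to produce merely a tricategory. Gambino and Lobbia~\cite[Theorem~2.5]{GL} showed that it produces a Gray-category $\Psm(\K)$. They also proved~\cite[Theorem~3.4]{GL} that this is triequivalent to the Gray-category $\Lift(\K)$, which Marmolejo~\cite{Mar99} had defined in terms of liftings to pseudoalgebras.

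Their proof of the first theorem, which is the only one we know of, is a direct verification. Each operation of a Gray-category is defined by a pasting diagram. One must then check that its result satisfies the coherence conditions of the relevant kind of cell, and that the operations satisfy the axioms of a Gray-category. This takes most of~\cite[Section~2 and Appendix~B]{GL}, even with several cases left to the reader.

\subsection*{Main results}

We prove both theorems for an arbitrary Gray-category, with the same cells and the same operations as in~\cite{GL}, and without using any result of that paper. The proof of the main one, Theorem~\ref{thm:main}, consists of two observations.

\begin{itemize}
\item The two axioms for a pseudomonad morphism say that its two structural 3-cells are 2-cells of a comma 2-category (Lemma~\ref{lem:comma}). Since 2-cells compose, so do pseudomonad morphisms, and we obtain an ordinary category.
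\item Transformations and modifications are pseudomonad morphisms into a cotensor $Y^C$, for suitable 2-categories $C$ (Lemma~\ref{lem:rep}). Hence this ordinary category already contains all the higher cells, together with their composition along 0-cells.
\end{itemize}

As a result, there is nothing to check about whiskering or interchange in $\Psm(\K)$. That these operations are well defined, cubical and associative follows from the Yoneda lemma. The triequivalence, Theorem~\ref{thm:lift}, comes from the same two observations and one calculation with mates.

Several ingredients are taken from earlier work. Pseudomonad morphisms, and their correspondence with liftings of 1-cells, are due to Marmolejo and Wood~\cite{MW}. The passage from actions to enrichments is classical; see Gordon and Power~\cite{GP} and Janelidze and Kelly~\cite{JK}. The idea of encoding higher cells as maps into a path object goes back to B\'enabou~\cite{Ben}. Gohla~\cite{Gohla} used it to build mapping spaces of Gray-categories, which were studied further by Bourke and Lobbia~\cite{BL}. Their path objects are Gray-categories and require a theory of weak maps, whereas ours are objects of $\K$ or of its presheaves, and we do not use their results. Finally, our first observation is a two-dimensional form of the familiar fact that the 2-cell of a monad morphism is a map of algebras, and our use of mates follows~\cite{Street}.

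\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and recalls cotensors. The main theorem is stated and proved in Section~\ref{sec:psm}. Section~\ref{sec:lift}, which is not needed for that proof, treats liftings.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Gray-categories}

Let $\Gray$ be the symmetric monoidal closed category of 2-categories and 2-functors under the Gray tensor product~\cite{GPS}. Its internal hom $[C,D]$ consists of 2-functors, pseudonatural transformations and modifications. Its unit is the terminal 2-category $\one$, and $\two$ will denote the free 2-category on an arrow. A \emph{Gray-category} is a category enriched in $\Gray$.

In a Gray-category, juxtaposition denotes composition with a 1-cell, and a dot denotes horizontal composition inside a hom-2-category. We write pastings in a 2-category as lists: $\pst{\alpha_1;\dots;\alpha_r}$ is the composite that applies $\alpha_1$ first and $\alpha_r$ last, each one whiskered by the factors that it leaves unchanged. Neighbouring entries that act on disjoint factors can be swapped.

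For 2-cells $f\colon F\to F'$ in $\K(X,Y)$ and $g\colon G\to G'$ in $\K(Y,Z)$, the \emph{interchange map} is an invertible 3-cell $g_f\colon gF'\cdot Gf\To G'f\cdot gF$. It is natural in $f$ and $g$, it is an identity if $f$ or $g$ is, and it satisfies $(Hg)_f=H(g_f)$, $(gH)_f=g_{Hf}$, $(g_f)H=g_{fH}$ and
\begin{equation}
\label{eq:cub}
g_{f'\cdot f}=\pst{g_{f'};\,g_f}\,,\qquad (g'\cdot g)_f=\pst{g_f;\,g'_f}\,.
\end{equation}

A pseudonatural transformation $\phi\colon F\to F'$ between 2-functors on $C$ has components $\phi(c)$ and, for $u\colon c\to c'$, invertible \emph{constraints} $\phi(u)\colon\phi(c')\cdot F(u)\To F'(u)\cdot\phi(c)$. The constraints of a composite are $(\phi'\cdot\phi)(u)=\pst{\phi(u);\phi'(u)}$. A family $\omega(c)\colon\phi(c)\To\psi(c)$ is a modification if, for every $u$,
\begin{equation}
\label{eq:modif}
\pst{\phi(u);\,\omega(c)}=\pst{\omega(c');\,\psi(u)}\,.
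\end{equation}

\subsection*{Cotensors}

We recall some enriched category theory from~\cite{Kelly}. A Gray-category $\K$ \emph{has cotensors} if, for every $Y\in\K$ and $C\in\Gray$, there are an object $Y^C$ and isomorphisms
\begin{equation}
\label{eq:cot}
\K(X,Y^C)\cong[C,\K(X,Y)]\,,
\end{equation}
Gray-natural in $X$. Every small $\K$ embeds fully in a Gray-category with cotensors, namely $\hK=[\K^{\op},\Gray]$.

When cotensors exist, each $(-)^C$ is a Gray-functor which makes~\eqref{eq:cot} Gray-natural in $Y$. A 2-functor $C\to D$ induces, functorially, a Gray-natural transformation $(-)^D\to(-)^C$. There are also isomorphisms
\begin{equation}
\label{eq:act}
(Y^D)^C\cong Y^{D\otimes C}\,,\qquad Y\cong Y^{\one}\,,
\end{equation}
which are Gray-natural in $Y$, natural in $C$ and $D$, and satisfy the pentagon and triangle axioms for a right action.

By~\eqref{eq:cot}, we regard 1-cells $F\colon X\to Y^C$ as 2-functors on $C$, 2-cells $\phi$ between them as pseudonatural transformations, and 3-cells as modifications. Gray-naturality of~\eqref{eq:cot} tells us how these compose with 1-cells $A$ and 2-cells $f$ on the right, and with $G^C$ and $g^C$ on the left. All whiskerings (including those of 3-cells) and all interchange maps are computed componentwise, and the constraints are
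\begin{equation}
\label{eq:dict}
\begin{aligned}
(G^C\phi)(u)&=G\phi(u)\,, &\qquad (g^CF)(u)&=g_{F(u)}\,,\\
(\phi A)(u)&=\phi(u)A\,, & (Ff)(u)&=(F(u)_f)^{-1}\,.
\end{aligned}
\end{equation}

An \emph{action} on an ordinary category $\cA$ is a functor $\cA\times\Gray^{\op}\to\cA$, written $(Y,C)\mapsto Y^C$, with natural isomorphisms~\eqref{eq:act} satisfying the pentagon and triangle axioms. Given $f\colon X\to Y^C$ and $g\colon Y\to Z^D$ in $\cA$, let $g\ast f$ be the composite
\[
X\xrightarrow{\ f\ }Y^C\xrightarrow{\ g^C\ }(Z^D)^C\cong Z^{D\otimes C}\,.
\]
The next lemma is well known~\cite{GP,JK}, and holds for any monoidal category in place of $\Gray$.

\begin{lemma}
\label{lem:enrich}
Let $\cA$ be a category with an action. Suppose that for all $X,Y\in\cA$ there are a 2-category $\cH(X,Y)$ and bijections $\cA(X,Y^C)\cong\Gray(C,\cH(X,Y))$, natural in $C$. Then the $\cH(X,Y)$ are the homs of a Gray-category such that, if $f$ and $g$ correspond to $f'$ and $g'$, then $g\ast f$ corresponds to
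\[
D\otimes C\xrightarrow{\ g'\otimes f'\ }\cH(Y,Z)\otimes\cH(X,Y)\xrightarrow{\ \circ\ }\cH(X,Z)\,.
\]
\end{lemma}

\begin{proof}
The operation $\ast$ is natural in $C$ and $D$, so by the Yoneda lemma it is induced by a unique 2-functor $\circ$. For $h\colon Z\to W^E$, both $h\ast(g\ast f)$ and $(h\ast g)\ast f$ are the composite of $f$, $g^C$ and $(h^D)^C$, followed by isomorphisms~\eqref{eq:act}. By the pentagon axiom, they correspond under the associator of $\Gray$. Thus $\circ$ is associative. In the same way, the unit laws of the action show that the maps $X\cong X^{\one}$ give identities.
\end{proof}

If $\K$ has cotensors, then Lemma~\ref{lem:enrich} applied to its underlying category $\K_0$ gives back $\K$.

\subsection*{Pseudomonads}

A \emph{pseudomonad} $(X,S)$ in $\K$ is a 1-cell $S\colon X\to X$ with 2-cells $m\colon S^2\to S$ and $s\colon 1_X\to S$ and invertible 3-cells
\[
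\mu\colon m\cdot Sm\To m\cdot mS\,,\qquad \lambda\colon m\cdot Ss\To 1_S\,,\qquad \rho\colon 1_S\To m\cdot sS\,,
\]
such that $\pst{S\mu;\mu;\mu S}=\pst{\mu;m_m;\mu}$ and $\pst{S\rho;\mu;\lambda S}=1_m$. To illustrate the notation, the first of these lists stands for
\[
m\cdot Sm\cdot S^2m\To m\cdot Sm\cdot SmS\To m\cdot mS\cdot SmS\To m\cdot mS\cdot mS^2\,.
\]
The multiplication and unit are called $n$ and $t$ for a pseudomonad $(Y,T)$, and $k$ and $e$ for a pseudomonad $(Z,Q)$. The letters $\mu,\lambda,\rho$ serve for all three.

\section{The Gray-category of pseudomonads}
\label{sec:psm}

Let $\K$ be a Gray-category. We start with the cells of $\Psm(\K)$, which are those of~\cite[Definitions~2.1, 2.3 and~2.4]{GL}. Next to each equation we record the common domain of its two sides.

\begin{defn}
A \emph{premorphism} $(F,\phi)\colon(X,S)\to(Y,T)$ is a tuple $(F,\phi,\bar\phi,\tilde\phi)$, where $F\colon X\to Y$ is a 1-cell, $\phi\colon TF\to FS$ is a 2-cell, and
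\[
\bar\phi\colon Fm\cdot\phi S\cdot T\phi\To\phi\cdot nF\,,\qquad \tilde\phi\colon Fs\To\phi\cdot tF
\]
are invertible 3-cells. It is a \emph{pseudomonad morphism} if
\begin{align}
\pst{T\bar\phi;\,\bar\phi;\,\mu F}&=\pst{\phi_m;\,F\mu;\,\bar\phi S;\,n_\phi;\,\bar\phi}
&&\text{on } Fm\cdot\phi S\cdot TFm\cdot T\phi S\cdot T^2\phi\,, \tag{m1}\label{m1}\\
\pst{T\tilde\phi;\,\bar\phi;\,\lambda F}&=\pst{\phi_s;\,F\lambda}
&&\text{on } Fm\cdot\phi S\cdot TFs\,. \tag{m2}\label{m2}
\end{align}
\end{defn}

\begin{defn}
A \emph{pseudomonad transformation} $(p,\bar p)\colon(F,\phi)\to(F',\phi')$ is a 2-cell $p\colon F\to F'$ with an invertible 3-cell $\bar p\colon\phi'\cdot Tp\To pS\cdot\phi$ such that
\begin{align}
\pst{T\bar p;\,\bar pS;\,p_m^{-1};\,\bar\phi}&=\pst{\bar\phi';\,n_p;\,\bar p}
&&\text{on } F'm\cdot\phi'S\cdot T\phi'\cdot T^2p\,, \tag{t1}\label{t1}\\
\pst{p_s^{-1};\,\tilde\phi}&=\pst{\tilde\phi';\,t_p;\,\bar p}
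&&\text{on } F's\cdot p\,. \tag{t2}\label{t2}
\end{align}
A \emph{pseudomonad modification} $(p,\bar p)\To(p',\bar p')$ is a 3-cell $\alpha\colon p\To p'$ such that
\begin{equation}
\pst{T\alpha;\,\bar p'}=\pst{\bar p;\,\alpha S}\qquad\text{on }\phi'\cdot Tp\,. \tag{md}\label{md}
\end{equation}
\end{defn}

\begin{theorem}[Gambino and Lobbia]
\label{thm:main}
For every Gray-category $\K$, the pseudomonads in $\K$ and their morphisms, transformations and modifications form a Gray-category $\Psm(\K)$. Its interchange maps and its operations on 3-cells are those of $\K$, and its other compositions are
\begin{align}
(G,\psi)\circ(F,\phi)&=\big(GF,\ G\phi\cdot\psi F,\ \pst{\psi_\phi;G\bar\phi;\bar\psi F},\ \pst{G\tilde\phi;\tilde\psi F}\big)\,,\label{eq:comp}\\
(p',\bar p')\cdot(p,\bar p)&=\big(p'\cdot p,\ \pst{\bar p';\bar p}\big)\,,\label{eq:vert}\\
(G,\psi)\circ(p,\bar p)&=\big(Gp,\ \pst{\psi_p;G\bar p}\big)\,,\label{eq:left}\\
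(q,\bar q)\circ(F,\phi)&=\big(qF,\ \pst{\bar qF;q_\phi^{-1}}\big)\,.\label{eq:right}
\end{align}
\end{theorem}

We shall deduce the theorem from Lemma~\ref{lem:enrich}. The category, the action and the representing 2-categories are supplied by Lemmas~\ref{lem:cat}, \ref{lem:action} and~\ref{lem:rep}, in that order.

\subsection*{The underlying category}

For a pseudomonad $(Y,T)$ and $I\in\K$, let $\cE_T(I)$ be the lax comma 2-category of the 2-functor $T(-)\colon\K(I,Y)\to\K(I,Y)$. Explicitly:
\begin{itemize}
\item an object is a triple $(B,B',b)$, with $B,B'\colon I\to Y$ and $b\colon TB\to B'$;
\item a 1-cell $(f,g,\sigma)\colon(B_1,B_1',b_1)\to(B_2,B_2',b_2)$ consists of $f\colon B_1\to B_2$, $g\colon B_1'\to B_2'$ and $\sigma\colon b_2\cdot Tf\To g\cdot b_1$, and composition is given by
\[
(f',g',\sigma')\cdot(f,g,\sigma)=(f'\cdot f,\ g'\cdot g,\ \pst{\sigma';\sigma})\,;
\]
\item a 2-cell $(f,g,\sigma)\To(f',g',\sigma')$ is a pair of 3-cells $\alpha\colon f\To f'$, $\beta\colon g\To g'$ such that
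\begin{equation}
\label{eq:2cell}
\pst{T\alpha;\,\sigma'}=\pst{\sigma;\,\beta}\,,
\end{equation}
and 2-cells are composed and whiskered entry by entry.
\end{itemize}
Precomposition with a 1-cell $I'\to I$ is a 2-functor $\cE_T(I)\to\cE_T(I')$. We usually omit $I$ from the notation.

A premorphism $(G,\psi)\colon(Y,T)\to(Z,Q)$ induces a 2-functor $G_*\colon\cE_T\to\cE_Q$, defined by
\begin{gather*}
G_*(B,B',b)=(GB,\,GB',\,Gb\cdot\psi B)\,,\\
G_*(f,g,\sigma)=(Gf,\,Gg,\,\pst{\psi_f;G\sigma})\,,\qquad G_*(\alpha,\beta)=(G\alpha,G\beta)\,.
\end{gather*}
Indeed, it preserves composition by the first equation in~\eqref{eq:cub}, and it preserves condition~\eqref{eq:2cell} because $\psi_f$ is natural in $f$. It commutes with precomposition. If premorphisms are composed by~\eqref{eq:comp}, then the second equation in~\eqref{eq:cub} gives $(GF)_*=G_*F_*$.

For a 1-cell $B\colon I\to Y$, consider the objects
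\[
MB=(TB,TB,nB)\,,\qquad JB=(B,TB,1_{TB})
\]
of $\cE_T$. A 2-cell $f\colon B\to B'$ gives a 1-cell $Mf=(Tf,Tf,n_f)\colon MB\to MB'$, functorially in $f$. The structure of $T$ gives 1-cells
\[
\sq n=(n,n,\mu)\colon MT\to M1\,,\qquad \sq t=(t,1_T,\lambda)\colon J1\to M1\,.
\]
We use the same notation for $S$ and $Q$. A premorphism $(F,\phi)\colon(X,S)\to(Y,T)$ then gives 1-cells
\[
\sq\phi=(\phi,\phi,\bar\phi)\colon MF\to F_*M1\,,\qquad \phi^\circ=(1_F,\phi,1_\phi)\colon JF\to F_*J1\,.
\]

\begin{lemma}
\label{lem:comma}
Let $(F,\phi)\colon(X,S)\to(Y,T)$ be a premorphism.
\begin{enumerate}[(i)]
\item Axiom~\eqref{m1} holds if and only if $(\bar\phi,\bar\phi)$ is a 2-cell $F_*\sq m\cdot\sq\phi S\cdot M\phi\To\sq\phi\cdot\sq nF$ of $\cE_T$.
\item Axiom~\eqref{m2} holds if and only if $(\tilde\phi,1_\phi)$ is a 2-cell $F_*\sq s\cdot\phi^\circ\To\sq\phi\cdot\sq tF$ of $\cE_T$.
\item For every $f\colon A\to A'$ in $\K(I,X)$, the pair $(\phi_f,\phi_f)$ is a 2-cell $\sq\phi A'\cdot M(Ff)\To F_*(Mf)\cdot\sq\phi A$ of $\cE_T$.
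\end{enumerate}
\end{lemma}

\begin{proof}
We read off the third entries $\sigma$ and $\sigma'$ of the domain and the codomain:
\[
\begin{array}{lll}
\text{(i)} & \sigma=\pst{\phi_m;F\mu;\bar\phi S;n_\phi}\,,\quad & \sigma'=\pst{\bar\phi;\mu F}\,,\\[3pt]
\text{(ii)} & \sigma=\pst{\phi_s;F\lambda}\,, & \sigma'=\pst{\bar\phi;\lambda F}\,,\\[3pt]
\text{(iii)} & \sigma=\pst{\bar\phi A';n_{Ff}}\,, & \sigma'=\pst{\phi_{Sf};Fm_f;\bar\phi A}\,.
\end{array}
\]
In the first two cases, \eqref{eq:2cell} is exactly~\eqref{m1} and~\eqref{m2}. In the third, by~\eqref{eq:cub}, it reads
\[
\pst{(Fm\cdot\phi S\cdot T\phi)_f;\,\bar\phi A}=\pst{\bar\phi A';\,(\phi\cdot nF)_f}\,,
\]
which is the naturality of the interchange maps with respect to $\bar\phi$.
\end{proof}

Call a 1-cell $F\colon X\to Y$ a \emph{strict morphism} if $TF=FS$, $nF=Fm$, $tF=Fs$, and similarly for $\mu$, $\lambda$ and $\rho$. Then $(F,1,1,1)$ is a pseudomonad morphism. By~\eqref{eq:comp}, composing a premorphism with it, on either side, just whiskers all four entries by $F$.

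\begin{lemma}
\label{lem:cat}
Pseudomonads and pseudomonad morphisms in $\K$ form a category $\Psm_0(\K)$ under the composition~\eqref{eq:comp}.
\end{lemma}

\begin{proof}
Let $(GF,\chi)$ be the composite of pseudomonad morphisms $(F,\phi)\colon(X,S)\to(Y,T)$ and $(G,\psi)\colon(Y,T)\to(Z,Q)$. By~\eqref{eq:comp}, we have
\[
\sq\chi=G_*\sq\phi\cdot\sq\psi F\,,\qquad \chi^\circ=G_*\phi^\circ\cdot\psi^\circ F\,.
\]
The three entries of $\bar\chi=\pst{\psi_\phi;G\bar\phi;\bar\psi F}$ give three composable 2-cells of $\cE_Q$:
\begin{equation}
\label{eq:chain1}
\begin{aligned}
(GF)_*\sq m\cdot\sq\chi S\cdot M\chi
&= G_*(F_*\sq m\cdot\sq\phi S)\cdot\sq\psi FS\cdot M(G\phi)\cdot M(\psi F)\\
&\To G_*(F_*\sq m\cdot\sq\phi S\cdot M\phi)\cdot\sq\psi TF\cdot M(\psi F)\\
&\To G_*\sq\phi\cdot(G_*\sq n\cdot\sq\psi T\cdot M\psi)F\\
&\To G_*\sq\phi\cdot(\sq\psi\cdot\sq kG)F\ =\ \sq\chi\cdot\sq kGF\,.
\end{aligned}
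\end{equation}
Here we used Lemma~\ref{lem:comma}(iii) for $G$, then part~(i) for $F$, then part~(i) for $G$. The composite is $(\bar\chi,\bar\chi)$, so $(GF,\chi)$ satisfies~\eqref{m1}. Likewise, part~(ii) for $F$ and for $G$ gives 2-cells
\begin{equation}
\label{eq:chain2}
\begin{aligned}
(GF)_*\sq s\cdot\chi^\circ
&= G_*(F_*\sq s\cdot\phi^\circ)\cdot\psi^\circ F\\
&\To G_*\sq\phi\cdot(G_*\sq t\cdot\psi^\circ)F\\
&\To G_*\sq\phi\cdot(\sq\psi\cdot\sq eG)F\ =\ \sq\chi\cdot\sq eGF\,.
\end{aligned}
\end{equation}
Their composite is $(\tilde\chi,1_\chi)$, so~\eqref{m2} holds.

Given a third morphism $(H,\xi)$, both bracketings of the triple composite have first entry $HGF$ and last entry $\pst{HG\tilde\phi;H\tilde\psi F;\tilde\xi GF}$. In both, the two middle entries are those of the 1-cell $H_*G_*\sq\phi\cdot H_*(\sq\psi F)\cdot\sq\xi GF$. So composition is associative. The strict morphisms $1_X$ are identities.
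\end{proof}

\subsection*{The enrichment}

In the next two lemmas we assume that $\K$ has cotensors.

\begin{lemma}
\label{lem:action}
The formula $(Y,T)^C=(Y^C,T^C)$ defines an action on $\Psm_0(\K)$, which is strictly preserved by the forgetful functor $\Psm_0(\K)\to\K_0$.
\end{lemma}

\begin{proof}
A Gray-functor preserves all the operations used to define $\Psm_0$, so $(-)^C$ induces an endofunctor of $\Psm_0(\K)$. A Gray-natural transformation commutes with cells of every dimension. Hence its components at pseudomonads are strict morphisms, and they are natural on $\Psm_0(\K)$, since composition with a strict morphism is whiskering. This applies to the maps $Y^D\to Y^C$ and to~\eqref{eq:act}. The remaining axioms of an action are equations between strict morphisms, so they hold because they hold in $\K_0$.
\end{proof}

\begin{lemma}
\label{lem:rep}
The pseudomonad morphisms $(X,S)\to(Y,T)$, with their transformations and modifications, form a 2-category $\cH$ under~\eqref{eq:vert}. There are bijections
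\[
\Psm_0(\K)\big((X,S),(Y,T)^C\big)\cong\Gray(C,\cH)\,,
\]
natural in $C$ and given on underlying 1-cells by~\eqref{eq:cot}.
\end{lemma}

\begin{proof}
We first disregard $\bar\phi$ and $\tilde\phi$. Let $\cD$ be the sub-2-category of $\cE_T(X)$ whose objects have the form $(F,FS,\phi)$, whose 1-cells have the form $(p,pS,\bar p)$ with $\bar p$ invertible, and whose 2-cells have the form $(\alpha,\alpha S)$. In $\cD$, composition is~\eqref{eq:vert} and condition~\eqref{eq:2cell} is~\eqref{md}. By the definition of pseudonaturality, a 2-functor $C\to\cD$ is a 2-functor $F\colon C\to\K(X,Y)$ with a pseudonatural transformation $TF(-)\to F(-)S$. By~\eqref{eq:cot}, this is a 1-cell $F\colon X\to Y^C$ with a 2-cell $\phi\colon T^CF\to FS$.

Fix such a pair. For a 1-cell $u$ of $C$, put $p=F(u)$ and $\bar p=\phi(u)$. By~\eqref{eq:dict}, we have the following constraints.
\[
\begin{array}{l|l}
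\text{2-cell} & \text{constraint at $u$}\\ \hline
\rule{0pt}{13pt}Fm\cdot\phi S\cdot T^C\phi\quad & \pst{T\bar p;\,\bar pS;\,p_m^{-1}}\\[2pt]
\phi\cdot n^CF & \pst{n_p;\,\bar p}\\[2pt]
Fs & p_s^{-1}\\[2pt]
\phi\cdot t^CF & \pst{t_p;\,\bar p}
\end{array}
\]
Thus~\eqref{t1} is the modification equation~\eqref{eq:modif} at $u$ for a family $\bar\phi(c)$ from the first row to the second. In the same way, \eqref{t2} is that equation for a family $\tilde\phi(c)$ from the third row to the fourth.

Equation~\eqref{eq:modif} always holds at identities. It holds at a composite if it holds at both factors, because the constraint at a composite is the pasting of the constraints at the factors. Taking $C$ free on two composable arrows, we see that pseudomonad transformations include the identities and are closed under~\eqref{eq:vert}. So $\cH$ is a 2-category, with operations inherited from $\cD$.

For arbitrary $C$, a 2-functor $C\to\cH$ is now a pair $(F,\phi)$ as above, together with invertible modifications $\bar\phi$ and $\tilde\phi$ whose components satisfy~\eqref{m1} and~\eqref{m2}. Every term of those two axioms is computed componentwise, so this is precisely a pseudomonad morphism $(X,S)\to(Y,T)^C$. The bijection is natural, since a 2-functor $C'\to C$ acts on both sides by restriction.
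\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operations in the statement are given by explicit formulas, and each assertion to be proved about them involves at most four objects of $\K$. We may therefore suppose that $\K$ is small and then, by embedding it fully in $\hK$, that it has cotensors. By Lemmas~\ref{lem:cat}, \ref{lem:action} and~\ref{lem:rep}, we can apply Lemma~\ref{lem:enrich} to $\Psm_0(\K)$. This gives a Gray-category $\Psm(\K)$ with the required cells, in which~\eqref{eq:comp} and~\eqref{eq:vert} hold.

It remains to identify the other operations. The forgetful functor to $\K_0$ preserves $\ast$, so the forgetful 2-functors $\cH\to\K(X,Y)$ form a Gray-functor. Hence the interchange maps and the operations on 3-cells are those of $\K$. Finally, regard $(p,\bar p)$ as a morphism $(F,\phi)$ into $(Y,T)^{\two}$. Its whiskering by $(G,\psi)$ is its composite with $(G,\psi)^{\two}$, and by~\eqref{eq:dict} the constraint of $G^{\two}\phi\cdot\psi^{\two}F$ is $\pst{\psi_p;G\bar p}$. This is~\eqref{eq:left}. If instead $(q,\bar q)$ is regarded as a morphism $(G,\psi)$ into $(Z,Q)^{\two}$, then the constraint of $G\phi\cdot\psi F$ is $\pst{\bar qF;q_\phi^{-1}}$, which is~\eqref{eq:right}.
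\end{proof}

\section{Liftings to pseudoalgebras}
\label{sec:lift}

In this section we take $\K$ to be small, enlarging the universe if necessary, and identify it with its image in $\hK$. Sending $I$ to the identity pseudomonad $(I,1)$ is a Gray-functor $\K\to\Psm(\K)$. A pseudomonad $(X,S)$ therefore determines an object $\Alg_S$ of $\hK$ and a forgetful 1-cell $U\colon\Alg_S\to X$, where
\[
\Alg_S(I)=\Psm(\K)\big((I,1),(X,S)\big)\,.
\]
When the domain is $(I,1)$, the five axioms of Section~\ref{sec:psm} are the usual ones for $I$-indexed pseudoalgebras, their morphisms and their 2-cells. So $\Alg_S(I)$ is the 2-category of $I$-indexed pseudo-$S$-algebras.

Marmolejo's Gray-category $\Lift(\K)$ has pseudomonads as objects~\cite{Mar99}. Its hom from $(X,S)$ to $(Y,T)$ is the pullback of
\[
\K(X,Y)\xrightarrow{\ (-)U\ }\hK(\Alg_S,Y)\xleftarrow{\ U(-)\ }\hK(\Alg_S,\Alg_T)\,,
\]
and its composition comes from $\K$ and $\hK$. The forgetful Gray-functor and the restricted Yoneda embedding $(X,S)\mapsto\Alg_S$ together give a Gray-functor
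\[
\Phi\colon\Psm(\K)\to\Lift(\K)\,,
\]
which is the identity on objects. We use two standard facts about pseudoalgebras.

\begin{enumerate}[(A)]
\item The structure cells of all pseudo-$S$-algebras assemble into a pseudoalgebra $(U,a,\bar a,\tilde a)$ in $\hK$. Composition with it is an isomorphism $\hK(P,\Alg_S)\cong\Psm(\hK)((P,1),(X,S))$ for every $P\in\hK$. This holds because the 2-category of pseudoalgebras is a weighted limit~\cite{Lack}, and limits in $\hK$ are pointwise.
\item The tuple $(S,m,\mu,\rho)$ is a pseudoalgebra. For every pseudoalgebra $(A,a,\bar a,\tilde a)$, the pair $(a,\bar a)$ is a pseudoalgebra morphism $SA\to A$~\cite[Section~9]{Mar97}.
\end{enumerate}

By~(A) for $T$, a 1-cell of $\Lift(\K)$ is a 1-cell $F$ with a pseudo-$T$-algebra structure on $FU$. A 2-cell is a 2-cell $p$ with the structure of a pseudoalgebra morphism on $pU$, and a 3-cell is a 3-cell $\alpha$ such that $\alpha U$ is a pseudoalgebra 2-cell. In these terms, $\Phi$ is precomposition with $(U,a)\colon(\Alg_S,1)\to(X,S)$.

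\begin{lemma}
\label{lem:mate}
For $H,F\colon X\to Y$ in $\hK$, the functor
\[
(-)^\flat\colon\hK(X,Y)(H,FS)\to\hK(\Alg_S,Y)(HU,FU)\,,\qquad \theta^\flat=Fa\cdot\theta U\,,
\]
is an equivalence of categories.
\end{lemma}

\begin{proof}
By~(A) and~(B), there are a 1-cell $L\colon X\to\Alg_S$ with $UL=S$ and $aL=m$, and a 2-cell $\varepsilon\colon LU\to 1$ with $U\varepsilon=a$. For $h\colon HU\to FU$, put $h^\sharp=hL\cdot Hs$. We have natural isomorphisms
\begin{align*}
\pst{\theta_s;\,F\lambda}&\colon\ (\theta^\flat)^\sharp=Fm\cdot\theta S\cdot Hs\To Fm\cdot FSs\cdot\theta\To\theta\,,\\
\pst{H\tilde a;\,h_\varepsilon}&\colon\ h\To h\cdot Ha\cdot HsU\To Fa\cdot hLU\cdot HsU=(h^\sharp)^\flat\,.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:bij}
Let $(Y,T)$ be a pseudomonad in $\hK$, and let $F\colon X\to Y$ and $\phi\colon TF\to FS$. Precomposition with $(U,a)$ is a bijection from the pseudomonad morphism structures on $(F,\phi)$ to the pseudo-$T$-algebra structures on $(FU,\phi^\flat)$.
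\end{lemma}

\begin{proof}
By~\eqref{eq:comp}, precomposition sends $(\bar\phi,\tilde\phi)$ to $\big(\pst{\phi_a;F\bar a;\bar\phi^\flat},\ \pst{F\tilde a;\tilde\phi^\flat}\big)$. By Lemma~\ref{lem:mate}, this is a bijection between premorphism structures, and by Lemma~\ref{lem:cat} it preserves the axioms. We must show that it reflects them.

Consider~\eqref{eq:chain1} for the composite of $(U,a)$ and a premorphism $(F,\phi)$. The first two steps are invertible 2-cells of $\cE_T$, whether or not $(F,\phi)$ satisfies any axiom. So if the composite satisfies~\eqref{m1}, the last step is also a 2-cell. That step is the pair $(\bar\phi U,\bar\phi U)$ whiskered by $F_*\sq a=(Fa,Fa,\tau)$, where $\tau=\pst{\phi_a;F\bar a}$. Since $\tau$ and $T\bar\phi U$ act on disjoint factors, condition~\eqref{eq:2cell} for this step reads
\[
\pst{\tau;\,\omega_1^\flat}=\pst{\tau;\,\omega_2^\flat}\,,
\]
where $\omega_1$ and $\omega_2$ are the two sides of~\eqref{m1} for $(F,\phi)$. As $\tau$ is invertible and $(-)^\flat$ is faithful, $\omega_1=\omega_2$. The same argument, applied to~\eqref{eq:chain2} and the pair $(\tilde\phi U,1)$, gives~\eqref{m2}.
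\end{proof}

\begin{theorem}[Gambino and Lobbia]
\label{thm:lift}
Each hom-2-functor of $\Phi$ is surjective on objects up to isomorphism, and is an isomorphism on hom-categories. In particular, $\Phi$ is a triequivalence.
\end{theorem}

\begin{proof}
Let $(FU,b,\bar b,\tilde b)$ be a pseudo-$T$-algebra. By Lemma~\ref{lem:mate}, there are a 2-cell $\phi\colon TF\to FS$ and an invertible $\gamma\colon\phi^\flat\To b$. The 3-cells $\pst{\gamma;T\gamma;\bar b;\gamma^{-1}}$ and $\pst{\tilde b;\gamma^{-1}}$ make $(FU,\phi^\flat)$ a pseudoalgebra, since its axioms are the conjugates by $\gamma$ of those for $b$. By construction, $(1_{FU},\gamma)$ is an isomorphism between the two pseudoalgebras. By Lemma~\ref{lem:bij}, the new one lies in the image of $\Phi$.

Next, fix pseudomonad morphisms $(F,\phi)$ and $(F',\phi')$ and a 2-cell $p\colon F\to F'$. By~\eqref{eq:right}, $\Phi$ acts by $\bar p\mapsto\pst{\bar p^\flat;p_a^{-1}}$. By Lemma~\ref{lem:mate}, this formula is a bijection between the invertible 3-cells of the appropriate types. Suppose that the image of $\bar p$ makes $pU$ a pseudoalgebra morphism. As in Lemma~\ref{lem:rep}, the data $(F,F',p)$ and $(\phi,\phi',\bar p)$ form a 1-cell $R\colon X\to Y^{\two}$ and a 2-cell $\theta\colon T^{\two}R\to RS$, and our hypothesis gives a pseudoalgebra structure on $(RU,\theta^\flat)$. By Lemma~\ref{lem:bij} for $Y^{\two}$, this comes from a pseudomonad morphism structure on $(R,\theta)$. By Lemma~\ref{lem:bij} for $Y$, its two components are the given structures on $(F,\phi)$ and $(F',\phi')$. Hence $(p,\bar p)$ is a pseudomonad transformation.

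Finally, let $(p,\bar p)$ and $(p',\bar p')$ be parallel transformations, and let $\alpha\colon p\To p'$ be a 3-cell. By naturality of $p_a$ in $p$, the 3-cell $\alpha U$ is a pseudoalgebra 2-cell if and only if $\pst{T\alpha;\bar p'}^\flat=\pst{\bar p;\alpha S}^\flat$. Since $(-)^\flat$ is faithful, this is equivalent to~\eqref{md}.
\end{proof}

\end{document}
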